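\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\numberwithin{equation}{section}

\newcommand{\Proof}{{\sl Proof.}\quad}
\newcommand{\QED}{\hspace*{\fill}{\sl q.e.d.}\par\medskip}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Zero}{{\bf 0}}
\newcommand{\e}{{\bf e}}
\newcommand{\p}{{\bf p}}
\newcommand{\h}{{\rm h}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\HH}{{\rm H}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\ic}{{\rm ic}}
\newcommand{\tr}{{\rm t}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}

\title{Free exterior modules and\\
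the intersection complexes of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Goresky and MacPherson \cite{GM} attach to a complex algebraic variety and
a perversity $\p$ an object $\IC_\p$ of the derived category of sheaves,
the intersection complex. Ishida \cite[Introduction and Thm.~4.7]{I1}
found that on a toric variety it is represented by coherent sheaves and
differential operators. We give a short proof of his theorem, which reads
as follows.

Let $Z_\h$ be the analytic toric variety of dimension $r$ given by a
finite fan $\Delta$, complete or not, and let $X(\sigma)_\h$
$(\sigma\in\Delta)$ be its orbit closures. For every perversity $\p$ there
is a bicomplex $(\ic_\p(Z_\h)^{\bullet,\bullet},d_1,d_2)$ such that:

(1) its nonzero terms lie in the range $0\le i\le r$, $-r\le j\le 0$;

(2) every term is a finite direct sum of sheaves $\calO_{X(\sigma)_\h}$;

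(3) $d_1$ is linear over $\calO_{Z_\h}$, and $d_2$ is a first order
differential operator;

(4) its single complex is isomorphic to $\IC_\p(Z_\h)[-r]$ in the derived
category.

Moreover, it comes from a torus-equivariant algebraic bicomplex over $\Q$.

The bicomplex is made of logarithmic de Rham complexes of orbit closures,
and the difficulty is to truncate without leaving this class. For this
purpose \cite{I1} uses an auxiliary category of modules over the exterior
algebras of the linear spans of the cones. These are converted to
differential forms by changes of rings and interior products. The stalks
and costalks of the result are computed in six steps \cite[4.1--4.6]{I1},
one of which uses Oda's comparison theorem \cite[Prop.~1.2]{O2}. The latter
is deduced from the normal crossing case by resolution of singularities.

We dispense with the auxiliary category and use only the algebra of
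constant logarithmic forms. The proof rests on two lemmas. A complex of
free modules over this algebra remains free when it is divided by the
subcomplex generated in low degrees (Lemma~\ref{trunc}). Evaluation at a
point computes the stalks of a logarithmic de Rham complex
(Lemma~\ref{poincare}); this takes one homotopy, which also yields Oda's
theorem. Deligne's formula for $\IC_\p$ can then be read off directly. We
need neither resolution of singularities, nor costalks, nor the axiomatic
characterization of $\IC_\p$. We assume only the elements of toric geometry
\cite[Chap.~1]{O1}, of sheaf theory and of de Rham theory on manifolds.

Several ideas come from earlier work. The plan of adding one cone at a time
by a mapping cone is Ishida's, and subcomplexes generated in low degrees
appear, for his auxiliary modules, in \cite[Thm.~1.7]{I2}. Our homotopy
combines the classical radial one with the one along a one-parameter
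subgroup in \cite[\S13]{D} and \cite[Lem.~4.1, 4.2]{I1}. Up to the ground
field and the grading, the complexes of \S2 are Braden's complexes of
injective sheaves on a fan, and their reductions give his combinatorial
stalks \cite[\S3.1]{B}. He obtains the simple perverse objects by extension
and truncation in their homotopy category, and realizes them in the
constructible derived category. Truncation by the degrees of generators is
known for perfect dg modules (see \cite[11.4]{BL} and \cite{S});
Lemma~\ref{trunc} is an elementary version on the level of complexes.

In \S1, we prove the truncation lemma. In \S2, we use it to build a finite
dimensional complex on the fan, and in \S3 we turn this into a bicomplex of
coherent sheaves. The theorem is proved in \S4.

In \S5, which is not needed for (1)--(4), we check that our bicomplex is
isomorphic to Ishida's, so that \cite[Thm.~4.7]{I1} is recovered as it
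stands. The duality theory of \cite{I1} is a separate matter and is not
treated here.

\section*{Notation}

Let $N$ and $M$ be dual lattices of rank $r$, let $\Delta$ be a finite fan
in $N_\R$, and let $Z$ be its toric variety over $\Q$, with torus $T$.
The subscript $\h$ indicates the associated complex analytic object.
We write $\e(m)$ for the character given by $m\in M$, and $\lambda_n$ for
the one-parameter subgroup given by $n\in N$.

The zero cone is $\Zero$, and the face relation $\tau\prec\sigma$ allows
equality. For $\sigma\in\Delta$, put $r_\sigma:=\dim\sigma$ and
$M[\sigma]:=M\cap\sigma^\bot$. The orbit, its closure and the affine chart
belonging to $\sigma$ are $T[\sigma]$, $X(\sigma)$ and $U(\sigma)$.
The intersection $X(\tau)\cap U(\sigma)$ is
${\rm Spec}\,\Q[M[\tau]\cap\sigma^\vee]$ if $\tau\prec\sigma$, and is empty
otherwise.

The {\em degree} of an element of bidegree $(i,j)$ is $i+j$, and $\HH^k$
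refers to this degree. The two differentials of a bicomplex commute, and
its single complex has the differential $d_1+(-1)^id_2$. The {\em columns}
are the $d_2$-complexes with $i$ fixed. Up to shift, they are the
successive quotients of a filtration of the single complex.

A {\em perversity} is a sequence of integers $\p(2),\p(4),\dots,\p(2r)$
with $\p(2)=0$ and $0\le\p(2s+2)-\p(2s)\le2$. Let $Z_s\subset Z_\h$ be the
union of the orbits with $r_\sigma\le s$, and let $g_s:Z_{s-1}\to Z_s$ be
the open inclusion. The intersection complex is defined by Deligne's
formula \cite[\S3]{GM}:
\[
P_0:=\C_{T_\h},\qquad P_s:=\tr_{\le\p(2s)}Rg_{s*}P_{s-1},\qquad
\IC_\p(Z_\h):=P_r[2r]\;,
\]
where $\tr_{\le q}$ is the canonical truncation of a complex of sheaves.

\section{The truncation of free exterior modules}

Let $G$ be a finite dimensional $\Q$-vector space placed in bidegree
$(0,1)$, and let $E:=\bigwedge G$. A bigraded left $E$-module is called
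{\em free} if it has a finite bihomogeneous basis. A {\em free $E$-complex}
is such a module $W$ with an $E$-linear differential $d$ of bidegree
$(1,0)$. Its {\em reduction} is the complex of vector spaces
$\ol W:=W/GW$.

For $q\in\Z$, let $W^{\le q}$ be the subspace spanned by the elements of
degree at most $q$. We define a quotient complex of $W$ by
\begin{equation}
\tr_{>q}W:=W/E(W^{\le q}+dW^{\le q})\;.
\end{equation}
For a complex of vector spaces we take $G=0$ and get the usual truncation.
In that case $\tr_{>q}W$ vanishes in degrees $\le q$, and
$\HH^k(W)\to\HH^k(\tr_{>q}W)$ is bijective for $k>q$.

\begin{Lem}\label{trunc}
If $W$ is a free $E$-complex, then so is $\tr_{>q}W$, and
$\ol{\tr_{>q}W}=\tr_{>q}\ol W$ as quotients of $\ol W$.
\end{Lem}

\Proof
Fix a bihomogeneous basis of $W$. The submodule $EW^{\le q}$ is generated
by the basis elements of degree $\le q$, so $F:=W/EW^{\le q}$ is free on
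the others. Those of degree $q+1$ form a $\Q$-basis of the part $F^{q+1}$
of degree $q+1$, and may be replaced by any other bihomogeneous $\Q$-basis
of it. The image of $dW^{\le q}$ in $F$ is a bigraded subspace of
$F^{q+1}$, so we may assume that it is spanned by basis elements. Then
$\tr_{>q}W$ is free on the remaining ones.

The second assertion holds because the image of $E(W^{\le q}+dW^{\le q})$
in $\ol W$ is $\ol W^{\le q}+d\ol W^{\le q}$.
\QED

\section{The complexes on a fan}

Put $E(\sigma):=\bigwedge M[\sigma]_\Q$, bigraded as in \S1. If
$\tau\prec\sigma$, then $E(\tau)$ contains $E(\sigma)$ and is free over it.

A {\em complex on $\Delta$} is a direct sum
$V=\bigoplus_{\sigma\in\Delta}V(\sigma)$ of free $E(\sigma)$-modules
$V(\sigma)$, together with a differential $d$ of bidegree $(1,0)$ whose
component $d(\tau/\sigma):V(\tau)\to V(\sigma)$ is $E(\sigma)$-linear if
$\tau\prec\sigma$ and is zero otherwise.

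Discarding the summands outside a subfan $\Phi$ gives a quotient complex
$V|\Phi$, which is again a complex on $\Delta$. We denote it by
$V_{\le\sigma}$ when $\Phi$ consists of the faces of $\sigma$, and by
$V_{<\sigma}$ when $\Phi$ consists of the proper faces. These two are free
$E(\sigma)$-complexes, and their reductions are always taken over
$E(\sigma)$.

Let $q:\Delta\setminus\{\Zero\}\to\Z$ be any function. We construct a
complex $I=I_q$ on $\Delta$, starting from $I(\Zero):=E(\Zero)$ with zero
differential. Suppose that $I$ is defined on a subfan, and let $\sigma$ be
a minimal cone outside it. Consider the projection of free
$E(\sigma)$-complexes
\begin{equation}
\pi:I_{<\sigma}\lra Q:=\tr_{>q(\sigma)}I_{<\sigma}
\end{equation}
given by Lemma~\ref{trunc}, and put
\begin{equation}\label{step}
I(\sigma)^{i,j}:=Q^{i-1,j},\qquad d(\sigma/\sigma):=-d_Q,\qquad
d(\tau/\sigma):=\pi|_{I(\tau)}
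\end{equation}
for the proper faces $\tau$ of $\sigma$. The new components of $d^2$ are
$\pi d-d_Q\pi$ and $d_Q^2$, and both vanish. The step involves only the
faces of $\sigma$, so the order in which the cones are added is immaterial.

For example, if $\sigma$ is a ray and $q(\sigma)=0$, then
$Q=E(\Zero)/E(\sigma)$, and $\pi$ is the Poincar\'e residue of constant
logarithmic forms.

\begin{Prop}\label{fan}
{\rm (a)} $I(\sigma)^{i,j}=0$ unless $0\le i\le r_\sigma$ and
$0\le j\le r$.

{\rm (b)} Let $\sigma\ne\Zero$. Then $\HH^k(\ol{I_{\le\sigma}})=0$ for
$k>q(\sigma)$, and the projection
$\HH^k(\ol{I_{\le\sigma}})\to\HH^k(\ol{I_{<\sigma}})$ is bijective for
$k\le q(\sigma)$.
\end{Prop}

\Proof
(a) follows from (\ref{step}) by induction on $r_\sigma$.

For (b), the definition (\ref{step}) gives an exact sequence
\[
0\lra\ol Q[-1]\lra\ol{I_{\le\sigma}}\lra\ol{I_{<\sigma}}\lra0
\]
whose connecting map is $\ol\pi:\HH^k(\ol{I_{<\sigma}})\to\HH^k(\ol Q)$.
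By Lemma~\ref{trunc}, this map is bijective for $k>q(\sigma)$, and its
target is zero for $k\le q(\sigma)$. Thus it is always surjective, and
$\HH^k(\ol{I_{\le\sigma}})$ is its kernel.
\QED

\section{The bicomplexes of logarithmic forms}

For $n\in N$, let $\xi_n$ be the derivation of $\calO_{X(\sigma)}$ obtained
by differentiating the action of $\lambda_n(t)$ at $t=1$, so that
$\xi_n\e(m)=\lan m,n\ran\e(m)$. Using dual bases $\{n_a\}$ of $N$ and
$\{n_a^*\}$ of $M$, put
\begin{equation}
\partial f:=\sum_a\xi_{n_a}f\otimes n_a^*\;.
\end{equation}
If $n$ lies in the linear span of $\sigma$, then $\lambda_n$ acts trivially
on $X(\sigma)$. Hence $\partial$ takes values in
$\calO_{X(\sigma)}\otimes M[\sigma]$. On $T[\sigma]$ it is the exterior
derivative, when $m\in M[\sigma]$ is read as the form $d\e(m)/\e(m)$.
Since orbit closures are $T$-stable, we have
\begin{equation}\label{restr}
(\partial f)|_{X(\sigma)}=\partial(f|_{X(\sigma)})
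\in\calO_{X(\sigma)}\otimes M[\sigma]
\qquad(f\in\calO_{X(\tau)},\ \tau\prec\sigma)\;.
\end{equation}

For a complex $V$ on $\Delta$, we define
\begin{equation}
\Lambda(V)^{i,j}:=
\bigoplus_{\tau\in\Delta}\calO_{X(\tau)}\otimes_\Q V(\tau)^{i,j}
\end{equation}
and, for $f\in\calO_{X(\tau)}$ and $v\in V(\tau)$,
\begin{equation}
d_1(f\otimes v):=\sum_{\sigma\succ\tau}f|_{X(\sigma)}\otimes
d(\tau/\sigma)v\;,\qquad d_2(f\otimes v):=\partial f\cdot v\;.
\end{equation}

\begin{Lem}\label{bicomplex}
$\Lambda(V)$ is a $T$-equivariant bicomplex on $Z$, in which $d_1$ is
$\calO_Z$-linear and $d_2$ is a first order differential operator.
\end{Lem}

\Proof
The equivariance, the linearity of $d_1$ and $d_1^2=0$ are evident. We have
$d_2^2=0$ because the $\xi_n$ commute. By (\ref{restr}) and the
$E(\sigma)$-linearity of $d(\tau/\sigma)$, both $d_1d_2(f\otimes v)$ and
$d_2d_1(f\otimes v)$ have the $\sigma$-component
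$\partial(f|_{X(\sigma)})\cdot d(\tau/\sigma)v$. Finally,
$d_2(f\omega)-fd_2\omega=\partial f\cdot\omega$ is $\calO_Z$-linear in
$\omega$.
\QED

The complex $\Omega(\tau):=(\calO_{X(\tau)}\otimes E(\tau),d_2)$ is the
logarithmic de Rham complex of $X(\tau)$. Since $V(\tau)$ is free,
{\em each column of $\Lambda(V)$ is a finite direct sum of shifts of
complexes $\Omega(\tau)$ with $V(\tau)\ne0$.}

Everything in this section applies equally to holomorphic functions, and
gives the associated analytic complexes $\Lambda_\h(V)$ and
$\Omega_\h(\tau)$ on $Z_\h$.

\section{The stalks and the intersection complex}

Let $x\in T[\sigma]_\h$. Only the faces of $\sigma$ contribute to the stalk
of $\Lambda_\h(V)$ at $x$, so we can define
\begin{equation}
\ev_x:\Lambda_\h(V)_x\lra\ol{V_{\le\sigma}}\otimes\C\;,\qquad
f\otimes v\longmapsto f(x)\,\ol v\;.
\end{equation}
We have $\ev_xd_1=d\,\ev_x$. We also have $\ev_xd_2=0$, since
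$(\partial f)(x)\in M[\sigma]_\C$ by (\ref{restr}). Hence $\ev_x$ is a map
of bicomplexes, where $d_2=0$ on the target. It commutes with the
projections $V\to V|\Phi$.

\begin{Lem}\label{poincare}
{\rm (a)} For $\tau\prec\sigma$ and $x\in T[\sigma]_\h$, the map
\[
\ev_x:\Omega_\h(\tau)_x\lra(E(\tau)/M[\sigma]E(\tau))\otimes\C
\]
is a quasi-isomorphism.

{\rm (b)} Restriction of forms along $g_\tau:T[\tau]_\h\to Z_\h$ gives an
isomorphism $\Omega_\h(\tau)\simeq Rg_{\tau*}\C$ in the derived category.
\end{Lem}

\Proof
(a) Write $M[\tau]=M'\oplus M[\sigma]$, and identify the target of $\ev_x$
with $\bigwedge M'_\C$. Then $X(\tau)\cap U(\sigma)=Y\times T[\sigma]$,
where $Y:={\rm Spec}\,\Q[M'\cap\sigma^\vee]$. Take nonzero generators
$m_1,\dots,m_l$ of the semigroup $M'\cap\sigma^\vee$, and a point $n\in N$
in the relative interior of $\sigma$. Since $m_b\notin\sigma^\bot$, we have
$\lan m_b,n\ran>0$. The functions $y_b:=\e(m_b)$ embed $Y$ in an affine
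space and vanish at $x$. For a basis $u_1,\dots,u_c$ of $M[\sigma]$, the
functions $z_a:=\log(\e(u_a)/\e(u_a)(x))$ are local coordinates on
$T[\sigma]_\h$ centered at $x$, and $\partial z_a=u_a$. For small
$\delta>0$, the sets
\[
B:=\{|y_b|<\delta,\ |z_a|<\delta\ \hbox{ for all }a,b\}
\]
form a basis of neighborhoods of $x$ in $X(\tau)_\h$. The open subset
$B^\circ:=B\cap T[\tau]_\h$ is smooth and dense in $B$.

For $|t|\le1$, define $\varphi_t:B\to B$ by
$y_b\mapsto t^{\lan m_b,n\ran}y_b$ and $z_a\mapsto tz_a$. Let $\varphi_t^*$
be the endomorphism of the algebra
$\Omega_\h(\tau)(B)=\calO(B)\otimes E(\tau)$ given by
\[
f\mapsto f\circ\varphi_t\;,\qquad m\mapsto m\quad(m\in M')\;,\qquad
u_a\mapsto tu_a\;.
\]
For $t\ne0$, this is the usual pull-back of forms on $B^\circ$. The map
$\varphi_0$ is constant with value $x$, and so $\varphi_0^*=\ev_x$. We get
a direct sum of complexes
\[
\Omega_\h(\tau)(B)=\textstyle\bigwedge M'_\C\oplus J\;,\qquad
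J:={\rm Ker}\,\varphi_0^*\;.
\]

We show that $J$ is acyclic. Let $\iota$ be the contraction with the vector
field generating $\varphi_t$. It is the $\calO(B)$-linear antiderivation
with $\iota(m)=\lan m,n\ran$ for $m\in M'$ and $\iota(u_a)=z_a$. It
commutes with $\varphi_t^*$, also for $t=0$. Thus for $\omega\in J$ the
coefficients of $\varphi_t^*\iota\omega$, which are holomorphic in
$(t,y,z)$, vanish for $t=0$ and are divisible by $t$. Hence
\[
\eta:=\int_0^1\varphi_t^*\iota\omega\,\frac{dt}{t}
\]
belongs to $\Omega_\h(\tau)(B)$. If $\omega$ is closed, Cartan's formula
gives
\[
d_2\eta=\int_0^1\frac{d}{dt}(\varphi_t^*\omega)\,dt
=\omega-\varphi_0^*\omega=\omega
\]
on $B^\circ$, and therefore on $B$. So the direct summand $J$ is acyclic,
and (a) follows by letting $\delta$ tend to zero.

(b) Let $\calA$ be the complex of smooth $\C$-valued forms on
$T[\tau]_\h$. It is a fine resolution of $\C$, so $g_{\tau*}\calA$
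represents $Rg_{\tau*}\C$. The conditions $|y_b|<\delta$ are linear
inequalities in the logarithms of the absolute values. Hence $B^\circ$ is
the product of the compact torus ${\rm Hom}(M',S^1)$ and a nonempty convex
open set, and $\bigwedge M'_\C\to\calA(B^\circ)$ is a quasi-isomorphism.
Since $J$ is acyclic, so is $\Omega_\h(\tau)(B)\to\calA(B^\circ)$. Thus
$\Omega_\h(\tau)\to g_{\tau*}\calA$ is a quasi-isomorphism at every point
of $X(\tau)_\h$. Both complexes vanish elsewhere.
\QED

From now on, $\Lambda_\h(V)$ also denotes the single complex.

\begin{Cor}\label{columns}
Let $V$ be a complex on $\Delta$.

{\rm (a)} For $x\in T[\sigma]_\h$, the map
$\ev_x:\Lambda_\h(V)_x\to\ol{V_{\le\sigma}}\otimes\C$ is a
quasi-isomorphism.

{\rm (b)} Let $g:U\to Z_\h$ be the inclusion of an open set which contains
$T[\tau]_\h$ whenever $V(\tau)\ne0$. Then
$\Lambda_\h(V)\to Rg_*g^*\Lambda_\h(V)$ is an isomorphism.
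\end{Cor}

\Proof
By the five lemma, both assertions may be checked on the columns, and hence
on the complexes $\Omega_\h(\tau)$ with $V(\tau)\ne0$. Then (a) is
Lemma~\ref{poincare}(a). Since $g_\tau$ factors through $g$,
Lemma~\ref{poincare}(b) shows that $\Omega_\h(\tau)\simeq Rg_*F$ for some
complex $F$ on $U$. This gives (b), because $g^*Rg_*F=F$.
\QED

\begin{Thm}[Ishida]\label{main}
Let $\p$ be a perversity, and let $I=I_q$ for $q(\sigma):=\p(2r_\sigma)$.
Then the bicomplex $\ic_\p(Z_\h)^{i,j}:=\Lambda_\h(I)^{i,j+r}$ has the
properties {\rm (1)--(4)} of the introduction.
\end{Thm}

\Proof
Property (1) is Proposition~\ref{fan}(a), (2) holds by definition, and (3)
is Lemma~\ref{bicomplex}. Put $K:=\Lambda_\h(I)$. The single complex of
$\ic_\p(Z_\h)$ is isomorphic to $K[r]$, so (4) means that $K\simeq P_r$.
We prove $K|Z_s\simeq P_s$ by induction on $s$. For $s=0$, this is
Lemma~\ref{poincare}(b) with $\tau=\Zero$.

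Let $s>0$, and let $\Phi$ be the subfan of the cones of dimension less than
$s$. The projection $K\to\Lambda_\h(I|\Phi)$ is an isomorphism over
$Z_{s-1}$. By Corollary~\ref{columns}(b) for $U=Z_{s-1}$ and the induction
hypothesis, its restriction to $Z_s$ is a morphism
\[
\alpha:K|Z_s\lra\Lambda_\h(I|\Phi)|Z_s\simeq Rg_{s*}P_{s-1}\;.
\]
We claim that, for every $x\in Z_s$, the group $\HH^k(K_x)$ vanishes for
$k>\p(2s)$ and $\HH^k(\alpha_x)$ is bijective for $k\le\p(2s)$.

Over $Z_{s-1}$ the map $\alpha$ is an isomorphism, and $P_{s-1}$ has no
cohomology above $\p(2s)$ since $\p$ is nonnegative and nondecreasing.
Any other point $x$ lies in an orbit $T[\sigma]_\h$ with $r_\sigma=s$.
There Corollary~\ref{columns}(a) identifies $\HH^k(\alpha_x)$ with the
complexification of
$\HH^k(\ol{I_{\le\sigma}})\to\HH^k(\ol{I_{<\sigma}})$, and the claim is
Proposition~\ref{fan}(b).

The claim gives
$K|Z_s\simeq\tr_{\le\p(2s)}(K|Z_s)\simeq\tr_{\le\p(2s)}Rg_{s*}P_{s-1}=P_s$.
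\QED

The description of the global cohomology, which \cite[Prop.~4.8]{I1} gives
for complete fans, follows for all finite fans.

\begin{Cor}
For any complex $V$ on $\Delta$, the hypercohomology
$\HH^k(Z_\h,\Lambda_\h(V))$ is naturally isomorphic to
$\HH^k(V)\otimes\C=\bigoplus_{i+j=k}\HH^i(V^{\bullet,j})\otimes\C$.
In particular, $I$ computes the intersection cohomology of $Z_\h$.
\end{Cor}

\Proof
Since $d_2(1\otimes v)=0$, the constant sections define a map
$V\otimes\C\to R\Gamma(Z_\h,\Lambda_\h(V))$ compatible with the filtrations
by columns. By Lemma~\ref{poincare}(b), it induces on the cohomology of
each column a direct sum of shifts of the isomorphisms
$E(\tau)\otimes\C\to\HH^\bullet(T[\tau]_\h,\C)$.
\QED

\section{The comparison with Ishida's bicomplex}

We first recall the definitions of \cite[\S\S1--3]{I1}. Let
$A:=\bigwedge N_\Q$, with $N_\Q$ in bidegree $(0,-1)$. Let $N(\sigma)_\Q$
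be the rational linear span of $\sigma$, and put
$A(\sigma):=\bigwedge N(\sigma)_\Q$. Contraction makes $A$ a free
$E(\Zero)$-module on one generator of degree $-r$. The signs are chosen so
that $E(\sigma)$ commutes with left multiplication by $A(\sigma)$.

Ishida's complex $L=\ic_\p(\Delta)$ consists of $A(\sigma)$-modules
$L(\sigma)$. It is defined by $L(\Zero):=\Q$ and
\[
C_\sigma:=\bigoplus_{\tau\prec\sigma,\ \tau\ne\sigma}
L(\tau)\otimes_{A(\tau)}A(\sigma)\;,\qquad
L(\sigma):=(\tr_{>q(\sigma)-r_\sigma}C_\sigma)[-1]\;,
\]
with the differential formed as in (\ref{step}). Here $C_\sigma$ is
truncated as a complex of vector spaces. In his notation $L(\sigma)$ is
${\rm gt}^{\ge\p(\sigma)+1}(C_\sigma[-1])$, where
$\p(\sigma)=q(\sigma)-r_\sigma+1$. The modules
\[
V(\sigma)^{i,j}:=(L(\sigma)\otimes_{A(\sigma)}A)^{i,j-r}\;,
\]
on which $E(\sigma)$ acts through $A$, inherit a differential from $L$.
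His bicomplex is, by definition, $\Lambda(V)^{i,j+r}$.

\begin{Prop}
$V$ is isomorphic to $I_q$ as a complex on $\Delta$. Hence the bicomplex of
Theorem~{\rm\ref{main}} is isomorphic to that of
{\rm\cite[Thm.~4.7]{I1}}, already over $\Q$.
\end{Prop}

\Proof
A generator of $\bigwedge^rN$ gives $V(\Zero)\simeq E(\Zero)$, so it is
enough to see that $V$ obeys the recursion (\ref{step}). Write
$N_\Q=N(\sigma)_\Q\oplus N'$, and let $\nu$ generate the top exterior power
of $N'$. As $M[\sigma]_\Q$ is dual to $N'$, the $E(\sigma)$-module
$\bigwedge N'$ is free on $\nu$. Therefore
$A=A(\sigma)\otimes_\Q E(\sigma)\nu$ and
\[
V_{<\sigma}=C_\sigma\otimes_{A(\sigma)}A
=C_\sigma\otimes_\Q E(\sigma)\nu\;,
\]
with the differential $d\otimes1$. An element $c\otimes\nu$ has degree
$\deg c+r_\sigma$ in $V$. It follows that
\[
\tr_{>q(\sigma)}V_{<\sigma}
=(\tr_{>q(\sigma)-r_\sigma}C_\sigma)\otimes_\Q E(\sigma)\nu=V(\sigma)[1]
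\]
as quotients of $V_{<\sigma}$. This is (\ref{step}).
\QED

\begin{thebibliography}{GM}

\bibitem[B]{B}
T.~Braden, Koszul duality for toric varieties,
Trans.\ Amer.\ Math.\ Soc.\ {\bf 359} (2007), 385--415;
arXiv:math/0308216.

\bibitem[BL]{BL}
J.~Bernstein and V.~Lunts, Equivariant Sheaves and Functors,
Lecture Notes in Math.\ {\bf 1578}, Springer-Verlag, 1994.

\bibitem[D]{D}
V.~I.~Danilov, The geometry of toric varieties,
Russian Math.\ Surveys {\bf 33} (1978), 97--154.

\bibitem[GM]{GM}
M.~Goresky and R.~MacPherson, Intersection homology II,
Invent.\ Math.\ {\bf 72} (1983), 77--129.

\bibitem[I1]{I1}
M.-N.~Ishida, Torus embeddings and algebraic intersection complexes,
arXiv:alg-geom/9403008.

\bibitem[I2]{I2}
M.-N.~Ishida, Torus embeddings and algebraic intersection complexes, II,
arXiv:alg-geom/9403009.

\bibitem[O1]{O1}
T.~Oda, Convex Bodies and Algebraic Geometry,
Ergebnisse der Math.\ (3) {\bf 15}, Springer-Verlag, 1988.

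\bibitem[O2]{O2}
T.~Oda, The algebraic de Rham theorem for toric varieties,
Tohoku Math.\ J.\ {\bf 45} (1993), 231--247.

\bibitem[S]{S}
O.~M.~Schn\"urer, Perfect derived categories of positively graded DG
algebras, Appl.\ Categ.\ Structures {\bf 19} (2011), 757--782;
arXiv:0809.4782.

\end{thebibliography}
\end{document}
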